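\documentclass{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\mean}{mean}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathbf P}
\newcommand{\K}{\mathbf K}
\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\red}{\rightsquigarrow}
\usepackage{hyperref}


\begin{document}

\title[Rectangular schemes]{Postulation of general rectangular schemes\\
in $\mathbf{P}^1\times\mathbf{P}^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a general union $Y\subset\PP^1\times\PP^1$ of schemes with ideals
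$((x-a)^p,(y-b)^q)$. By collisions and a Horace type argument we show that $Y$
has good postulation in bidegree $(M-1,N-1)$ as soon as $M\ge750p$ and
$N\ge7q/3$, whatever the number of its components. As a consequence we
determine all the solvable bivariate uniform Hermite interpolation problems of
tensor-product type whose number of nodes exceeds an explicit bound, linear in
the orders of the derivatives.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with Hermite interpolation of tensor-product type in two
variables. Fix positive integers $p,q$ and affine coordinates $x,y$ on the two
factors of $\PP^1\times\PP^1$. The {\em rectangle} supported at $P=(a,b)$ is
the scheme of length $pq$ with ideal
$$I_P=\big((x-a)^p,(y-b)^q\big).$$
A polynomial $f$ lies in $I_P$ exactly when $\partial_x^i\partial_y^jf(P)=0$
for all $i<p$ and $j<q$. A {\em general union} $Y$ of $s$ rectangles is
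obtained by taking $s$ general supports. Only the supports vary: the sides of
every rectangle are parallel to the two rulings.

The sections of $\mathcal O(M-1,N-1)$ are the polynomials of degree $<M$ in $x$
and $<N$ in $y$. If the restriction map from these sections to
$H^0(\mathcal O_Y)$ has maximal rank, we say that $Y$ has {\em good
postulation} in bidegree $(M-1,N-1)$. We refer to the data $(M,N,p,q,s)$ as a
{\em problem}, and we call it {\em square} if $MN=spq$. For a square problem
good postulation means that the interpolation has a unique solution for almost
all nodes. The problem is then called {\em almost regular}, and otherwise
{\em singular}.

The question of which square problems are almost regular was studied by
G.~G.~Lorentz and R.~A.~Lorentz under the name of {\em uniform Hermite
interpolation of tensor-product type} (see \cite{LL}, the book \cite{Lbook} and
the survey \cite{Lsurvey}). To our knowledge, the answer was available for
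derivatives of small order and under a divisibility assumption such as
$q\mid N$. Divisibility assumptions of the same kind appear in the almost
regular schemes used for coded matrix multiplication in \cite{HGG}. For the
schemes cut out by two general double lines of $\PP^2$ good postulation is
proved in \cite{CCGIO}. For fat points of bounded multiplicity there is the
asymptotic theorem of Alexander and Hirschowitz \cite{AH}.

We treat arbitrary orders, with no divisibility assumption and with a
threshold proportional to the size of the rectangles.

\begin{theorem}\label{main}
Let the base field have characteristic $0$, and let $M,N,p,q$ be positive
integers with
\begin{equation}\label{hyp}
M\ge750\,p\qquad\mbox{and}\qquad M(N-2q)\ge250\,pq.
\end{equation}
For every $s$, a general union $Y$ of $s$ rectangles has good postulation in
bidegree $(M-1,N-1)$, that is
\begin{itemize}
\item $\hh^1(\I_Y(M-1,N-1))=0$ when $spq\le MN$,
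\item $\hh^0(\I_Y(M-1,N-1))=0$ when $spq\ge MN$.
\end{itemize}
In particular this holds if $M\ge750p$ and $N\ge7q/3$.
\end{theorem}

Call a problem {\em standard} if $M\ge2p$ and $N\ge2q$. A duality which
preserves $s$ reduces every square problem either to a trivial one or to a
standard one (see Section~\ref{low}). For the latter we obtain:

\begin{corollary}\label{cor}
A standard square problem with $s\ge750^2$ nodes is almost regular in each of
the following cases:
\begin{enumerate}
\item[(a)] $M\ge2.001\,p$ and $N\ge2.001\,q$;
\item[(b)] $s\ge500\max(p,q)+250$.
\end{enumerate}
\end{corollary}

In (a) the bound on the number of nodes does not depend on $p$ and $q$. From
(b) we deduce a complete description of the singular problems with that many
nodes (Theorem~\ref{class}).

The proof rests on the fact that two rectangles can collide to the half of a
$2p\times2q$ box cut off by a line of arbitrary negative slope through its
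centre. We choose the slope so that some of these schemes fill up exactly the
rows of monomials which are in excess of a multiple of $q$. In this step half
of the schemes give up their layers in reverse order, as in Evain's extension
\cite{E} of the Horace differential lemma of \cite{AH}. A bounded number of
further collisions then makes the remaining rows almost equal. No computer
calculation is needed, and we have not tried to optimize the constants.

Our results leave open the standard square problems with $s<750^2$, and those
which satisfy neither (a) nor (b). We know of no exception among them.

\begin{question}
Does a general union of rectangles have good postulation whenever $M\ge2p$ and
$N\ge2q$?
\end{question}

Section~\ref{prel} collects the degenerations that we use.
Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{proof},
and Section~\ref{low} treats the problems which are not standard.

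\section{Preliminaries}\label{prel}

We work over an algebraically closed field $\K$ of characteristic $0$. The
minors of the interpolation matrix are polynomials in the nodes with integer
coefficients, so the results also hold for almost all real nodes.

For a finite-dimensional subspace $L\subset\K[x,y]$ and $s\ge0$ set
$$h(L,s)=\min_{P_1,\dots,P_s\in\K^2}\dim\,(L\cap I_{P_1}\cap\dots\cap I_{P_s}).$$
The minimum is attained at general points. The function $h(\cdot,s)$ is upper
semicontinuous in families of subspaces of constant dimension, and it is
invariant under translations of $\K^2$.

A {\em diagram} is a finite set $D\subset\NN^2$, where $0\in\NN$. Its {\em row}
$j$ and its {\em column} $i$ consist of the elements $(i,j)\in D$ with the given
$j$ and the given $i$, respectively. Let $L(D)$ be the span of the monomials
$x^iy^j$ with $(i,j)\in D$, and put $h(D,s)=h(L(D),s)$. We always have
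$$h(D,s)\ge\max(0,|D|-spq),$$
and we say that $(D,s)$ is {\em good} if equality holds. We write $D\red_kD'$ if
$$|D'|=|D|-kpq\qquad\mbox{and}\qquad h(D,s+k)\le h(D',s)\ \mbox{ for all }s\ge0.$$
These {\em reductions} can be composed, and we often omit the index $k$.

\begin{remark}\label{transfer}
If $D\red_kD'$ and $(D',s)$ is good, then $(D,s+k)$ is good. Since $(D',0)$ is
always good, $k$ general rectangles impose independent conditions on $L(D)$.
Hence $(D,s)$ is also good for every $s\le k$.
\end{remark}

We identify a finite sequence $\lambda=(\lambda_0,\lambda_1,\dots)$ of
non-negative integers, extended by zeros when necessary, with the diagram
$\{(i,j):i<\lambda_j\}$. The symbol $m^{[n]}$ stands for $n$ consecutive entries
equal to $m$. Thus Theorem~\ref{main} says that $(M^{[N]},s)$ is good.

\begin{remark}\label{grid}
By Hermite interpolation in one variable, the rectangles supported at a grid of
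$a\times b$ points give a basis of the dual of $L((ap)^{[bq]})$. So $(D,ab)$ is
good if $D$ contains $(ap)^{[bq]}$ or is contained in it.
\end{remark}

A non-increasing sequence $\kappa$ defines a scheme $Z(\kappa)$, whose ideal is
spanned by the monomials outside $\kappa$. We call $\kappa$ a {\em collision} if
$Z(\kappa)$ is a flat limit of disjoint unions of rectangles. For instance
$p^{[q]}$ is a collision.

\begin{remark}\label{sum}
The sum of two collisions $\kappa,\kappa'$ is a collision (compare \cite{H}).
Indeed the union of $Z(\kappa)$ with the translate of $Z(\kappa')$ by $(t,0)$ has
ideal $\bigoplus_jy^jx^{\kappa_j}(x-t)^{\kappa'_j}\K[x]$, and it tends to
$Z(\kappa+\kappa')$ as $t\to0$.
\end{remark}

The next two lemmas are elementary. They are in the spirit of the shifts of
Lorentz and Lorentz \cite{LL,Lbook} and of the reduction of diagrams of Dumnicki
and Jarnicki \cite{DJ}.

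\begin{lemma}\label{push}
We have $D\red_0D'$ if the diagram $D'$ is obtained from $D$
\begin{enumerate}
\item[(i)] by a translation, or by a reflection $(i,j)\mapsto(i,n-j)$;
\item[(ii)] by pushing every column down, or every row to the left, so that it
becomes an initial segment of $\NN$.
\end{enumerate}
In particular a sequence may be reversed, and it may be sorted in either
direction.
\end{lemma}

\begin{proof}
At points outside the axes, multiplication by a monomial preserves the
conditions, and $y\mapsto1/y$ takes rectangles to rectangles. This gives (i).

For (ii) write $L(D)=\bigoplus_ix^iW_i$ with $W_i\subset\K[y]$, and substitute
$y+t$ for $y$. As $t\to\infty$ the space $W_i$ tends to a translation invariant
space of the same dimension. Such a space is stable under $d/dy$, so it equals
$\K[y]_{<\dim W_i}$. Semicontinuity gives the statement for columns, and rows
are treated in the same way. Pushing down the columns of a sequence sorts it in
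non-increasing order.
\end{proof}

\begin{lemma}\label{delete}
Let $\kappa$ be a collision, and let $c_i$ be the size of its column $i$. Assume
that column $i$ of $D$ has at least $c_i$ elements for every $i$, and let $D'$ be
obtained by deleting the $c_i$ lowest ones. Then $D\red D'$.
\end{lemma}

\begin{proof}
Put $k=|\kappa|/pq$. For $t\ne0$ the translate of $Z(\kappa)$ by $(0,t)$ has ideal
$J_t=\bigoplus_ix^i(y-t)^{c_i}\K[y]$. It is a limit of unions of $k$ rectangles,
hence
$$h(D,s+k)\le h(L(D)\cap J_t,s).$$
Let $E_i=\{j:(i,j)\in D\}$, and let $F_i$ be the set of the $c_i$ smallest
elements of $E_i$. The square matrix with entries $\binom jl$, for $j\in F_i$ and
$0\le l<c_i$, is equivalent to a Vandermonde matrix, so it is invertible.
Therefore $L(D)\cap J_t$ has a basis of the form
$$x^i\Big(y^j+\sum_{j'\in F_i}\alpha_{ijj'}\,t^{\,j-j'}y^{j'}\Big),
\qquad j\in E_i\setminus F_i,$$
with constants $\alpha_{ijj'}$ independent of $t$. As $t\to0$ this space tends to
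$L(D')$, and we conclude by semicontinuity.
\end{proof}

Part (ii) of the following lemma is the form of the Horace differential lemma
that we need. It is a monomial counterpart of the main theorem of \cite{E}.

\begin{lemma}\label{horace}
Let $\lambda$ be a sequence and let $\kappa,\kappa'$ be collisions.
\begin{enumerate}
\item[(i)] If $\kappa_j\le\lambda_j$ for all $j$, then $\lambda\red\lambda-\kappa$.
\item[(ii)] Let $\rho>0$ be an integer such that
$$\kappa_j+\kappa'_{\rho-1-j}=\lambda_j\ \mbox{ for }j<\rho,\qquad
\kappa_j+\kappa'_j\le\lambda_j\ \mbox{ for }j\ge\rho.$$
Then $\lambda\red\mu$, where $\mu_j=\lambda_{\rho+j}-\kappa_{\rho+j}-\kappa'_{\rho+j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the elements deleted in Lemma~\ref{delete} are those of $\kappa$, and we
then push the rows to the left.

In (ii) we first reduce to $\nu=\lambda-\kappa$, and then apply
Lemma~\ref{delete} to $\nu$ and $\kappa'$. Let $c_i$ be the size of column $i$ of
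$\kappa'$. For $j<\rho$ we have $\nu_j=\kappa'_{\rho-1-j}$, so $(i,j)\in\nu$ if and
only if $j\ge\rho-c_i$. If $c_i\le\rho$, the elements deleted from column $i$ are
thus exactly those below row $\rho$. If $c_i>\rho$, the column contains
$(i,0),\dots,(i,c_i-1)$, and these are deleted. In all, what remains is
$\{(i,j):j\ge\rho,\ \kappa'_j\le i<\nu_j\}$, which reduces to $\mu$ by
Lemma~\ref{push}.
\end{proof}

We now construct collisions with an arbitrary slope. For a real number
$\sigma\ge0$ and $0\le j<2q$, let $e_j(\sigma)$ be the integer nearest to
$\sigma(q-j-\frac12)$, where halves are rounded away from $0$. Then
$e_{2q-1-j}(\sigma)=-e_j(\sigma)$.

\begin{lemma}\label{ramp}
Let $a$ be a positive integer with $e_0(\sigma)\le ap$; this holds if
$\sigma q\le ap$. Then the sequence
$$ap+e(\sigma):=\big(ap+e_j(\sigma)\big)_{0\le j<2q}$$
is a collision of $2a$ rectangles.
\end{lemma}

\begin{proof}
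Put $n=ap$ and $\kappa=n+e(\sigma)$. A small increase of $\sigma$ does not change
$\kappa$, so we may assume that $\sigma$ is positive and irrational. Then $\kappa$
is the part of the box $B=(2n)^{[2q]}$ where
\begin{equation}\label{half}
(i-n+\tfrac12)+\sigma(j-q+\tfrac12)<0.
\end{equation}
The symmetry $(i,j)\mapsto(2n-1-i,2q-1-j)$ exchanges $\kappa$ and
$B\setminus\kappa$. Let $Z$ be the scheme with ideal
$$J=\big((x-1)^n,(y-1)^q\big)\cap\big((x+1)^n,(y+1)^q\big).$$
It is a limit of unions of $2a$ rectangles, by Remark~\ref{sum}. We first prove
that $L(\kappa)\cap J=0$.

Identify $V=\K[x]_{<2n}$ with $\K[x]/((x^2-1)^n)$. Let $\iota$ be the involution
of $V$ which is $+1$ on the local factor at $1$ and $-1$ on the local factor at
$-1$. For every nonzero $f\in V$, with $g=\iota f$, we have
\begin{equation}\label{pade}
\deg f+\deg g\ge2n-1.
\end{equation}
Indeed, if $f$ and $g$ are proportional, then $g=\pm f$, and $f$ is divisible by
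$(x+1)^n$ or by $(x-1)^n$. Otherwise $f'g-fg'$ is a nonzero multiple of
$(x^2-1)^{n-1}$ of degree at most $\deg f+\deg g-1$.

Counting dimensions, for $0\le i<2n$ we find a nonzero $u_i\in V$ with
$\deg u_i\le i$ and $\deg\iota u_i\le2n-1-i$. By \eqref{pade} both are equalities.
Define in the same way an involution $\iota'$ of $W=\K[y]_{<2q}$ and elements
$v_j\in W$. Since $\kappa$ is non-increasing, the products $u_iv_j$ with
$(i,j)\in\kappa$ form a basis of $L(\kappa)$.

The space $V\otimes W$ is the sum of four local factors, at the points
$(\pm1,\pm1)$. An element $F\in L(\kappa)\cap J$ has zero components at $(1,1)$ and
$(-1,-1)$, so $F=-(\iota\otimes\iota')F$. Hence $F$ is a combination of the
products $(\iota u_i)(\iota'v_j)$ with $(i,j)\in\kappa$. Their lexicographic
leading monomials $x^{2n-1-i}y^{2q-1-j}$ are distinct and lie outside $\kappa$.
As $F\in L(\kappa)$, this forces $F=0$.

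Since $|\kappa|=2nq=\deg Z$, the monomials of $\kappa$ are a basis of
$\K[x,y]/J$. Now order the monomials by the weight $i+\sigma j$. By \eqref{half},
every monomial of $B\setminus\kappa$ is congruent modulo $J$ to a combination of
smaller ones. Moreover $(x^2-1)^n$ and $(y^2-1)^q$ belong to $J$. So the initial
ideal of $J$ contains the ideal of $Z(\kappa)$, and the two are equal because
they have the same colength. An initial ideal is a flat limit along a
one-parameter subgroup of the diagonal torus \cite[Section 15.8]{Ei}, and this
torus takes rectangles to rectangles.
\end{proof}

Self-complementary diagrams such as $\kappa$ are familiar from the expansion of
the square of a rectangular Schur function \cite{St}.

\begin{remark}\label{unit}
Let $l\ge0$ be an integer with $3l\le2q+1$, and put
$$\varepsilon^{(l)}=\big(1^{[l]},0^{[2q-2l]},(-1)^{[l]}\big).$$
For $\sigma=1/(2q-2l+1)$ we have $\sigma(q-l+\frac12)=\frac12$ and
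$\sigma(q-\frac12)<\frac32$. Thus $\varepsilon^{(l)}=e(\sigma)$, and
$p+\varepsilon^{(l)}$ is one of the collisions of Lemma~\ref{ramp}.
\end{remark}

\section{Proof of the main theorem}\label{proof}

We shall reduce $M^{[N]}$ first to a sequence with $2q+\rho$ entries, where
$0<\rho<4q/3$, then to a sequence with exactly $2q$ entries, and finally to one
whose entries differ by at most $1$. The first reduction is the following.

\begin{lemma}\label{greedy}
Assume $M\ge p$. Let $k\ge0$, and write $kp=rM+\gamma$ with $0\le\gamma<M$. If
$N\ge(r+1)q$, then
$$M^{[N]}\red_k\big(M^{[N-(r+1)q]},(M-\gamma)^{[q]}\big).$$
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. The diagram on the right
has $M-\gamma$ columns of height $N-rq$, followed by $\gamma$ columns of height
$N-(r+1)q$. If the hypothesis holds for $k+1$, the first $p$ columns have height
at least $q$. We shorten them by $q$, using Lemma~\ref{delete} with
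$\kappa=p^{[q]}$, and then push the columns down and the rows to the left. This
sorts the columns by height and gives the diagram attached to $k+1$.
\end{proof}

\begin{remark}\label{divisible}
This already recovers the known divisible case. If $M\ge p$ and $N=(r+1)q$, take
$k=\lceil rM/p\rceil$. Then $M^{[N]}\red(M-\gamma)^{[q]}$, so $(M^{[N]},s)$ is good
for all $s$ by Remarks~\ref{transfer} and~\ref{grid}.
\end{remark}

We next describe the last reduction. For $\varphi\in\RR^{2q}$, with entries
indexed by $0\le j<2q$, let $\mean(\varphi)$ be the average of the entries and put
$\osc(\varphi)=\max\varphi_j-\min\varphi_j$. A {\em move} on $\ZZ^{2q}$ is one of the
following operations:
\begin{itemize}
\item[-] reversing the sequence, or sorting it, at {\em cost} $0$;
\item[-] subtracting a collision $ap+e(\sigma)$ of Lemma~\ref{ramp}, at {\em cost}
$ap$.
\end{itemize}
A move lowers the mean by its cost. For the moment negative entries are allowed.

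\begin{claim}\label{finish}
Suppose that moves of total cost at most $\mean(\mu)$ turn $\mu\in\NN^{2q}$ into a
sequence $\mu'$ with $\osc(\mu')\le1$. Then $(\mu,s)$ is good for every even $s$.
\end{claim}

\begin{proof}
The integer sequence $\mu'$ has non-negative mean and $\osc(\mu')\le1$, so its
entries are non-negative. No move increases the smallest entry, hence all the
intermediate sequences are non-negative too. By Lemmas~\ref{push}
and~\ref{horace}(i) we get $\mu\red_k\mu'$ with $k$ even. For every $a\ge0$ the
diagram $\mu'$ contains $(ap)^{[2q]}$ or is contained in it, so $(\mu',2a)$ is good
by Remark~\ref{grid}. Now apply Remark~\ref{transfer}.
\end{proof}

\begin{claim}\label{fold}
Let $\sigma>0$ and $\varphi,w\in\RR^{2q}$. Assume that $w$ is non-decreasing and
that
\begin{equation}\label{rearr}
\big(\varphi_j-\sigma(j+\tfrac12)\big)_j\quad\mbox{is a rearrangement of}\quad
\big(w_j+\sigma(j+\tfrac12)\big)_j.
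\end{equation}
Let $\mu\in\ZZ^{2q}$ satisfy $\osc(\mu-\varphi)\le E$. Then moves of total cost
$2p\lceil\sigma q/p\rceil$ turn $\mu$ into a sequence $\mu'$ with
$\osc(\mu'-w)\le E+2$.
\end{claim}

\begin{proof}
Put $a=\lceil\sigma q/p\rceil$. Reversing, subtracting $ap+e(\sigma)$ and reversing
again adds $-ap+e_j(\sigma)$ to the entry $j$. Up to a constant and to an error
in $[-\frac12,\frac12]$, this subtracts $\sigma(j+\frac12)$. We perform this
operation, sort in non-decreasing order, and perform it once more.

If two sequences differ entrywise by numbers in an interval $[\alpha,\beta]$, so
do their non-decreasing rearrangements. The second sequence in \eqref{rearr} is
the non-decreasing rearrangement of the first. After the sorting, our sequence
therefore differs from $(w_j+\sigma(j+\frac12))_j$ by a sequence of oscillation at
most $E+1$, and the last operation gives the claim.
\end{proof}

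\begin{claim}\label{level}
Let $w\in\RR^{2q}$ be non-decreasing, with at most three distinct values and with
$\osc(w)\le14p$. Let $\mu\in\ZZ^{2q}$ satisfy $\osc(\mu-w)\le7$. Then moves of total
cost at most $48p$ turn $\mu$ into a sequence of oscillation at most $1$.
\end{claim}

\begin{proof}
Suppose that $w$ takes the values $z_1<\dots<z_n$, with $n\ge2$, on the
consecutive intervals $T_1,\dots,T_n$. Let $t_i$ be the average of $j+\frac12$
over $T_i$, and define $\sigma>0$ by
$$2\sigma=\min_i\frac{z_{i+1}-z_i}{t_{i+1}-t_i}.$$
Since $t_n-t_1=2q-\frac12(|T_1|+|T_n|)\ge q$, we have $\sigma q\le7p$. Let $w'$ be
equal to $z_i-2\sigma t_i$ on $T_i$. It is non-decreasing, it takes fewer values
than $w$, and $\osc(w')\le\osc(w)$. Reversing each $T_i$ transforms
$(w_j-\sigma(j+\frac12))_j$ into $(w'_j+\sigma(j+\frac12))_j$. So Claim~\ref{fold}
lets us pass from $w$ to $w'$ at cost at most $14p$. After at most two such
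steps $w$ is constant. We have then spent at most $28p$ and obtained an integer
sequence of oscillation at most $11$.

Now consider an integer sequence of oscillation at least $2$. Let $l\le q$ be the
smaller of the multiplicities of its maximum and of its minimum. Sort it in
non-increasing order and subtract $p+\varepsilon^{(\lceil l/2\rceil)}$; then sort it
again and subtract $p+\varepsilon^{(\lfloor l/2\rfloor)}$. Remark~\ref{unit} applies
because $3\lceil q/2\rceil\le2q+1$. Apart from the constant $2p$, we have lowered
$l$ maximal entries by $1$ and raised $l$ minimal entries by $1$, so the
oscillation has dropped. At most ten such steps are needed, and their total cost
is at most $20p$.
\end{proof}

It remains to pass from $2q+\rho$ entries to $2q$ entries.

\begin{claim}\label{middle}
Let $\rho,\gamma$ be integers with $0<3\rho<4q$ and $0\le\gamma<2p$, and assume
$M\rho\ge250pq$. Then
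$$\big(M^{[q+\rho]},(M-\gamma)^{[q]}\big)\red_k\mu$$
for an even $k$ and a sequence $\mu\in\NN^{2q}$ such that $(\mu,s)$ is good for
every even $s$.
\end{claim}

\begin{proof}
Put $c=M-\gamma$. Reversing the sequence if necessary, we start from
$$\lambda=\big(c^{[q]},M^{[q+\rho]}\big)\ \mbox{ if }\rho\le q,\qquad
\lambda=\big(M^{[q+\rho]},c^{[q]}\big)\ \mbox{ if }\rho>q.$$
The first $\rho$ entries of $\lambda$ have a common value $m\ge c$.

\smallskip
{\em Choice of the slope.}
Take $\delta\in\{0,1\}$ with $m-\delta\not\equiv\rho\pmod2$. Let $u$ be the largest
integer such that
$$u\equiv m-\delta\pmod{2p}\qquad\mbox{and}\qquad u\le\frac{c\,(2q-\rho)}{4q}.$$
Define $\tau$, $g$ and an integer $a$ by
$$\tau=\frac{u}{2q-\rho},\qquad g=c-4\tau q,\qquad m=u+\delta+2(a+1)p.$$
Since $4q/(2q-\rho)<6$, we have $0\le g<12p$. Thus $4\tau q>M-14p$, and
\begin{equation}\label{room}
\tau\rho>\frac{M\rho}{4q}-\frac{14p\rho}{4q}>\frac{250}{4}\,p-\frac{14}{3}\,p>57p.
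\end{equation}
In particular $\tau>0$. Moreover $ap>\tau q$, because
$$2ap=m-\tau(2q-\rho)-\delta-2p\ge2\tau q+\tau\rho-3p.$$

None of the numbers $\tau(q-j-\frac12)$ lies in $\frac12+\ZZ$. Otherwise
$u(2q-2j-1)$ would be an odd multiple of $2q-\rho$, whereas
$u\not\equiv\rho\pmod2$. The numbers with indices $j$ and $\rho-1-j$ add up to the
integer $u$, so their rounding errors cancel:
\begin{equation}\label{exact1}
e_j(\tau)+e_{\rho-1-j}(\tau)=u\qquad(0\le j<\rho).
\end{equation}
Put $l=\lceil\delta\rho/2\rceil$ and $l'=\lfloor\delta\rho/2\rfloor$. Then
$l'\le l\le\rho$, and from $3\rho\le4q-1$ we get $3l\le2q+1$ and $\rho+l\le2q$.
Hence the entries $1$ of $\varepsilon^{(l)}$ and $\varepsilon^{(l')}$ have index
$<\rho$, their entries $-1$ have index $\ge\rho$, and
\begin{equation}\label{exact2}
\varepsilon^{(l)}_j+\varepsilon^{(l')}_{\rho-1-j}=\delta\qquad(0\le j<\rho).
\end{equation}

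\smallskip
{\em The Horace step.}
By Lemma~\ref{ramp} and Remarks~\ref{sum} and~\ref{unit}, the sequences
$$\kappa=(ap+e(\tau))+(p+\varepsilon^{(l)}),\qquad
\kappa'=(ap+e(\tau))+(p+\varepsilon^{(l')})$$
are collisions, each of $2a+2$ rectangles. By \eqref{exact1} and \eqref{exact2} we
have $\kappa_j+\kappa'_{\rho-1-j}=m=\lambda_j$ for $j<\rho$. For $0\le j<2q$ set
$\mu_j=\lambda_{\rho+j}-\kappa_{\rho+j}-\kappa'_{\rho+j}$ and
$$\varphi_j=\begin{cases}
\lambda_{\rho+j}-m+\tau\rho+2\tau(j+\frac12)&\mbox{if }j<2q-\rho,\\
\lambda_{\rho+j}&\mbox{if }j\ge2q-\rho.
\end{cases}$$
For $j\ge2q-\rho$ we have $\mu_j=\varphi_j$. For $j<2q-\rho$ we have
$$\mu_j-\varphi_j=\delta-\varepsilon^{(l)}_{\rho+j}-\varepsilon^{(l')}_{\rho+j}
+2\big(\tau(q-\rho-j-\tfrac12)-e_{\rho+j}(\tau)\big).$$
Consequently
\begin{equation}\label{error}
-1\le\mu_j-\varphi_j\le4\qquad(0\le j<2q).
\end{equation}
Since $\lambda_{\rho+j}\ge m$ for $j<2q-\rho$, it follows from \eqref{room} and
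\eqref{error} that all the $\mu_j$ are non-negative. Lemma~\ref{horace}(ii) now
gives $\lambda\red_k\mu$ with $k=4a+4$.

\smallskip
{\em The residual sequence.}
Define $w\in\RR^{2q}$ by
$$w_j=\begin{cases}
\tau\rho+\lambda_{\rho+j}-m&\mbox{if }j<2q-\rho,\\
\tau\rho+\lambda_{4q-1-j}-4\tau q&\mbox{if }j\ge2q-\rho.
\end{cases}$$
Reversing the last $\rho$ entries, by $j\mapsto4q-\rho-1-j$, transforms
$(\varphi_j-\tau(j+\frac12))_j$ into $(w_j+\tau(j+\frac12))_j$. So \eqref{rearr}
holds with $\sigma=\tau$. The successive values of $w-\tau\rho$ are
$$0,\ \gamma,\ \gamma+g\quad\mbox{if }\rho\le q,\qquad\qquad
0,\ g,\ \gamma+g\quad\mbox{if }\rho>q,$$
the first one being omitted when $\rho=q$. Hence $w$ is non-decreasing, it takes
at most three values, and $\osc(w)<14p$.

By \eqref{error} we may apply Claim~\ref{fold} with $E=5$, and then
Claim~\ref{level}. We reach a sequence of oscillation at most $1$, at total cost
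at most
$$2p\lceil\tau q/p\rceil+48p\le2\tau q+50p.$$
On the other hand \eqref{error}, \eqref{rearr} and \eqref{room} give
$$\mean(\mu)\ge\mean(\varphi)-1=2\tau q+\mean(w)-1\ge2\tau q+\tau\rho-1>2\tau q+50p.$$
Thus Claim~\ref{finish} applies to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{hyp} we have $N>2q$. Let $\rho$ be the largest integer such that
$$\rho\equiv N\pmod q,\qquad\rho\le N-2q,\qquad3\rho<4q.$$
Then $\rho>0$, and either $\rho=N-2q$ or $\rho\ge q/3$. In both cases \eqref{hyp}
gives $M\rho\ge250pq$. Write $N=rq+2q+\rho$ with $r\ge0$.

Fix $s$. The interval $[rM,rM+2p)$ contains two consecutive multiples of $p$, so
there is an integer $k_1\equiv s\pmod2$ with $k_1p=rM+\gamma$ and $0\le\gamma<2p$.
By Lemma~\ref{greedy} and Claim~\ref{middle},
$$M^{[N]}\red_{k_1}\big(M^{[q+\rho]},(M-\gamma)^{[q]}\big)\red_{k_2}\mu,$$
where $k_2$ is even and $(\mu,s')$ is good for every even $s'\ge0$. Since
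$s-k_1-k_2$ is even, Remark~\ref{transfer} shows that $(M^{[N]},s)$ is good, both
when $s\ge k_1+k_2$ and when $s<k_1+k_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Exchanging the variables if necessary, we may assume $M/p\ge N/q$. The product of
these two ratios is $s$, so $M\ge750p$. If $N=2q$ we use
Remark~\ref{divisible}. Otherwise, since
$$M(N-2q)=pq\cdot s\Big(1-\frac{2q}{N}\Big),$$
it is enough to check that $s(1-2q/N)\ge250$. In case (a) the left hand side is at
least $750^2/2001>250$. In case (b) it is at least $s/(2q+1)\ge250$.
\end{proof}

\section{Cases of low degree: reduction to standard form}\label{low}

When $M<2p$ or $N<2q$ there are singular problems with arbitrarily many nodes.
They are detected by the following form of Serre duality on the first factor,
which plays the role that Cremona transformations have for fat points in the
plane.

\begin{proposition}\label{dual}
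Assume $M<sp$ and $q<N$. Good postulation holds for the problem $(M,N,p,q,s)$ if
and only if it holds for $(sp-M,N,p,N-q,s)$.
\end{proposition}

\begin{proof}
Take nodes $(a_i,b_i)$ with distinct $a_i$. Put $\Pi=\prod_i(x-a_i)^p$ and
$A=\K[x]/(\Pi)$, with local factors $A_1,\dots,A_s$. Pair $f,g\in A$ by the
coefficient of $x^{sp-1}$ in the remainder of $fg$ modulo $\Pi$. This pairing is
non-degenerate, the $A_i$ are mutually orthogonal, and the orthogonal of
$\K[x]_{<M}$ is $\K[x]_{<sp-M}$.

On $W=\K[y]_{<N}$ consider the non-degenerate pairing
$$\langle f,g\rangle=\sum_{j=0}^{N-1}(-1)^jf^{(j)}(b)\,g^{(N-1-j)}(b).$$
Its derivative with respect to $b$ vanishes, so it does not depend on $b$. If
$W_i^n\subset W$ denotes the space of multiples of $(y-b_i)^n$, the orthogonal of
$W_i^q$ is therefore $W_i^{N-q}$.

The restriction map of the first problem is $L\to(A\otimes W)/U$, where
$$L=\K[x]_{<M}\otimes W,\qquad U=\bigoplus_iA_i\otimes W_i^q.$$
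For the product pairing, the restriction map of the second problem is
$L^\perp\to(A\otimes W)/U^\perp$. The kernel of each map is dual to the cokernel of
the other, so one has maximal rank if and only if the other has.
\end{proof}

Given a square problem, apply the following procedure.
\begin{enumerate}
\item If $M<p$ or $N<q$, stop.
\item Otherwise, if $M=p$ or $N=q$, or if the problem is standard, stop.
\item Otherwise we have $q<N<2q$, after exchanging the variables if necessary.
Then $M=spq/N<sp$. Replace the problem with $(sp-M,N,p,N-q,s)$, which is again
square, and return to (1).
\end{enumerate}
Each replacement lowers $p+q$, so the procedure terminates.

\begin{theorem}\label{class}
Let the base field have characteristic $0$. A square problem with
$$s\ge\max\big(750^2,\ 500\max(p,q)+250\big)$$
is singular if and only if the procedure stops at step {\rm(1)}.
\end{theorem}

\begin{proof}
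By Proposition~\ref{dual} a replacement does not affect almost regularity. It
preserves $s$ and does not increase $\max(p,q)$, so it also preserves the
hypothesis. If the procedure stops at (1), one of the prescribed derivatives
vanishes on the whole space of polynomials, and the problem is singular. If it
stops at (2), the problem is almost regular by Remark~\ref{divisible} or by
Corollary~\ref{cor}(b).
\end{proof}

A problem for which the procedure stops at (1) is singular for any value of $s$.
For instance, for $s\ge2$ the square problem $(2s-1,2s,2,2s-1,s)$ has $M>p$ and
$N>q$. It is replaced with $(1,2s,2,1,s)$, and so it is singular.

\end{document}
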